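\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newenvironment{sketch}[1]{\begin{proof}[Proof Sketch (Appendix~\ref{#1})]}{\end{proof}}

\newcommand{\dL}{\textsf{dL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ode}{x'{=}f(x)}
\newcommand{\dom}{\,\&\,}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\Kd}{\ax{K}\ensuremath{\dia{\&}}}
\newcommand{\DR}{\ax{DR}\ensuremath{\dia{\cdot}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}
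\title{Completeness of the Axiomatic Approach to Liveness\\ for Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the deductive power of Tan and Platzer's refinement approach to liveness for polynomial ordinary differential equations (ODEs).
We prove that four of their axioms, on top of the invariance calculus of differential dynamic logic, derive \emph{every} valid liveness property once the Archimedean property of the reals is admitted as an infinitary proof rule.
The initial set, domain and target are arbitrary semialgebraic sets, time is unbounded, and solutions may blow up.
The infinitary rule can be neither avoided nor bounded.
Liveness is $\Pi^1_1$-complete for one fixed \emph{linear} ODE and one fixed closed target, with a rational rectangle of initial states as the only input.
Proofs therefore need arbitrarily large recursive ordinal ranks, and no finitary calculus is complete even with all valid safety properties as axioms.
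The same hardness holds for a nonlinear system of three equations.
Three is optimal, because liveness for planar ODEs is $\Pi^0_2$.

\medskip\noindent
\textbf{Keywords:} differential equations, liveness, differential dynamic logic, completeness
\end{abstract}

\section{Introduction}

A correctness proof for a hybrid system has to account for what its differential equations do between discrete control decisions.
Differential dynamic logic (\dL) supports such proofs, and it proves every true semialgebraic invariant of a polynomial ordinary differential equation (ODE)~\cite{PT20}.
Invariants show that nothing bad happens.
A \emph{liveness} property makes the complementary claim that each solution from a given initial set arrives in a target, without first leaving a given domain.

Tan and Platzer~\cite{TP19,TP21} organized liveness proofs as chains of refinements.
A chain begins with an axiom about the existence of solutions, and each later link is justified by a safety property.
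They proved their axioms sound and derived the liveness arguments of the literature from them.
This paper asks whether the axioms are \emph{complete}.
Three things stand in the way:
\emph{i)} the arrival time can be unbounded near an initial state, even if the initial set is compact,
\emph{ii)} a solution can touch the target at a single, transcendental time, and
\emph{iii)} it can also touch the boundary of the domain on its way.
The available completeness theorems~\cite{PQ25,AP26} exclude these phenomena by topological assumptions.
We make no such assumption, see Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\caption{Results on deductive ODE liveness. All sets are semialgebraic.}
\label{tab:results}
\medskip
\begin{tabular}{l|lll|l}
\hline
Source & Initial set & Target & Time & Result\\ \hline
\cite{TP19,TP21} & arbitrary & arbitrary & unbounded & sound\\
\cite{PQ25} & compact & open & bounded & complete\\
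\cite{AP26} & compact & open, with open domain & unbounded & complete\\
Theorem~\ref{thm:complete} & arbitrary & arbitrary, with any domain & unbounded & complete with \ax{Arch}\\ \hline
\end{tabular}
\end{table}

Our answer has two parts:
\begin{itemize}
\item \emph{No further axiom about ODEs is needed.}
Adding the rule \ax{Arch}, which says that every real number lies below some natural number, makes the refinement calculus complete for all liveness properties (Theorem~\ref{thm:complete}).
The rule has infinitely many premises, and each valid property has a computable, well-founded derivation.
\item \emph{An infinitary principle is necessary.}
Liveness is $\Pi^1_1$-complete for two harmonic oscillators with a clock (Theorem~\ref{thm:hard}).
Safety is only $\Pi^0_2$, so finitely many safety premises cannot suffice in general, whatever finitary rules are used to combine them.
No recursive ordinal bounds the nesting of \ax{Arch} either (Corollary~\ref{cor:limits}).
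These phenomena begin exactly at three differential equations (Theorems~\ref{thm:hard} and~\ref{thm:plane}).
\end{itemize}
The main text states the results and sketches the arguments. Appendix~\ref{app:proofs} proves them in full.

\section{Background}

We use the continuous fragment of \dL{} with the conventions of~\cite{TP19}.

\subsection{Syntax}

Terms are polynomials with rational coefficients over a countably infinite set of variables.
Formulas are built from comparisons of terms with the first-order connectives and the modalities $[\ode\dom Q]\phi$ and $\dia{\ode\dom Q}\phi$.
Here $\ode$ is a system of $n$ polynomial differential equations, and $n$ is its \emph{dimension}.
A domain constraint $Q\equiv\mathit{true}$ is omitted.
Variables $y$ without a differential equation are \emph{parameters}, and they may occur anywhere.
Capital letters such as $\Gamma,P,Q,R$ denote \emph{arithmetic} formulas, which have no modalities.
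We identify them with the sets they define, and \emph{semialgebraic} always means definable by such a formula.
The formulas
\[
 \Gamma\to\dia{\ode\dom Q}P \qquad\text{and}\qquad \Gamma\to[\ode\dom Q]P
\]
are called \emph{liveness formulas} and \emph{safety formulas}, respectively.

\subsection{Semantics}

A state $\omega$ assigns real numbers to the variables.
Let $\varphi:[0,T)\to\R^m$ be the right-maximal solution from $\omega$, written in the coordinates $z=(x,y)$ of all relevant variables.
It solves $z'=F(z)$, where $F=(f,0)$.
The formula $\dia{\ode\dom Q}P$ is true in $\omega$ iff some $\tau\in[0,T)$ has $\varphi(\tau)\in P$ and $\varphi([0,\tau])\subseteq Q$.
The box modality is its dual.
A formula is \emph{valid} iff it is true in all states.
Solutions are analytic, so a polynomial vanishes along $\varphi$ either identically or at isolated times, to finite order.

\subsection{Proof Calculus}

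We work in the classical sequent calculus, with all valid arithmetic formulas as axioms.
These form a decidable set and admit quantifier elimination~\cite{BCR98}.
The next lemma lists what we need from the base calculus.

\begin{lemma}[Base calculus~\cite{P12,PT20,TP19}]
\label{lem:base}
The following are sound and available in \dL, where $\alpha$ is an ODE and $I$ is arithmetic.
\[
\begin{array}{ll}
\dia{\cdot} & \dia{\alpha\dom Q}\phi\leftrightarrow\neg[\alpha\dom Q]\neg\phi\\[2pt]
\ax{K} & [\alpha\dom Q](\phi\to\psi)\to([\alpha\dom Q]\phi\to[\alpha\dom Q]\psi)\\[2pt]
\ax{V} & \dia{\alpha}R\to R \qquad\text{if $R$ mentions no variable changed by $\alpha$}\\[2pt]
\ax{B} & \dia{\alpha}\exists v\,\phi\to\exists v\,\dia{\alpha}\phi \qquad\text{if $v$ does not occur in $\alpha$}\\[2pt]
\ax{DX} & Q\land P\to\dia{\alpha\dom Q}P\\[2pt]
\ax{dW} & [\alpha\dom Q]P \qquad\text{if $Q\to P$ is valid}\\[2pt]
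\ax{DMP} & [\alpha\dom Q](Q\to R)\to([\alpha\dom R]P\to[\alpha\dom Q]P)\\[2pt]
\ax{dC} & [\alpha\dom Q]R\land[\alpha\dom Q\land R]P\to[\alpha\dom Q]P\\[2pt]
\ax{dGt} & \text{from }\Gamma,t=0\vdash\dia{\alpha,t'{=}1\dom Q}P\text{ infer }\Gamma\vdash\dia{\alpha\dom Q}P\qquad\text{($t$ fresh)}\\[2pt]
\ax{Inv} & I\to[\alpha\dom Q]I \qquad\text{whenever this formula is valid}
\end{array}
\]
\end{lemma}

Principle \ax{Inv} is the completeness theorem for semialgebraic invariants~\cite{PT20}.
By \emph{monotonicity} we mean the usual consequences of $\dia{\cdot}$, \ax{K}, \ax{dW} and \ax{DMP}.
They weaken a postcondition, add the postcondition of a known box to that of another modality, or strengthen the domain of a box.

\begin{lemma}[Refinement and existence axioms~\cite{TP19}]
\label{lem:refine}
The following axioms are sound.
In \ax{BEx}, $t$ does not occur in $\ode$, the term $p$ is constant for the ODE, and $B(x)$ defines a bounded set.
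\[
\begin{array}{ll}
\ax{BEx} & \dia{\ode,t'{=}1}(\neg B(x)\lor t>p)\\[2pt]
\Kd & [\alpha\dom Q\land\neg P]\neg G\to(\dia{\alpha\dom Q}G\to\dia{\alpha\dom Q}P)\\[2pt]
\DR & [\alpha\dom R]Q\to(\dia{\alpha\dom R}P\to\dia{\alpha\dom Q}P)\\[2pt]
\ax{SAR} & [\alpha\dom R\land\neg(P\land Q)]Q\to(\dia{\alpha\dom R}P\to\dia{\alpha\dom Q}P)
\end{array}
\]
\end{lemma}

The base calculus together with these four axioms is called the \emph{finitary calculus}.
Its derivations are finite and can be checked by an algorithm.

\subsection{Computability}

We use the following standard facts~\cite{Sacks90}.
There is a uniformly recursive sequence of trees $T_e$ of finite sequences of natural numbers for which $\{e: T_e\text{ is well-founded}\}$ is $\Pi^1_1$-complete under many-one reductions.
A $\Pi^1_1$-complete set is not $\Sigma^1_1$, hence neither hyperarithmetical nor arithmetical.
Sets defined by arithmetical recursion along a recursive ordinal are hyperarithmetical.
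The height of a recursive well-founded tree is a recursive ordinal.
By Spector's boundedness theorem, the heights in an arithmetical set of such trees have a common recursive bound.

\section{Completeness via Box Refinements}
\label{sec:complete}

The only rule that we add does not mention differential equations.
For a variable $v$ and finite sets of formulas $\Theta,\Delta$, it reads
\[
\ax{Arch}\qquad
\frac{\Theta,\ v\le j\vdash\Delta\qquad\text{for every }j\in\N}{\Theta\vdash\Delta}
\]
It is sound because $\R$ is Archimedean.
Derivations are now well-founded trees, and their \emph{rank} measures the nesting of \ax{Arch}.
Axioms have rank $0$, and a finitary inference takes the largest rank of its premises.
An \ax{Arch} inference takes the least ordinal above the ranks of all its premises.

\begin{example}
In $u>0\vdash\dia{u'{=}u}\,u\ge1$, the arrival time is unbounded as $u$ approaches $0$.
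Introduce $v$ with $uv=1$ and apply \ax{Arch} to it.
In the $j$-th premise $ju\ge1$ holds, so the solution arrives within time $j$.
This particular formula also has a finitary proof, but Section~\ref{sec:hard} shows that others do not.
\end{example}

\begin{theorem}[Completeness]
\label{thm:complete}
A liveness formula $\Gamma\to\dia{\ode\dom Q}P$ is valid iff it is derivable in the finitary calculus extended by \ax{Arch}.
From the formula one can compute a recursive tree that is well-founded iff the formula is valid, and in that case yields a derivation of recursive rank.
In particular, the set of valid liveness formulas is $\Pi^1_1$.
\end{theorem}

The proof analyzes a failed proof search.
Call a set $\Sigma$ of formulas \emph{saturated} if:
\begin{enumerate}
\item[(S1)] no finite $\Theta\subseteq\Sigma$ has a finitary derivation of $\Theta\vdash\mathit{false}$;
\item[(S2)] for every formula $\psi$, either $\psi\in\Sigma$ or $\neg\psi\in\Sigma$;
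\item[(S3)] if $\exists v\,\psi\in\Sigma$, and $\psi$ neither quantifies $v$ nor has a differential equation for it, then $\psi[w/v]\in\Sigma$ for some variable $w$ that does not occur in $\psi$;
\item[(S4)] for every variable $v$ there is $j\in\N$ with $(v\le j)\in\Sigma$.
\end{enumerate}
By (S1) and (S2), $\Sigma$ is closed under finitary consequence.

\begin{lemma}[State of a saturated set]
\label{lem:state}
For saturated $\Sigma$ there is a state $\omega$ such that an arithmetic formula belongs to $\Sigma$ iff it is true in $\omega$.
\end{lemma}

For the next two lemmas, let $\alpha\equiv(\ode,t'{=}1)$ with a fresh clock $t$.
Let $\Sigma$ be saturated with $(t=0)\in\Sigma$, and let $\varphi:[0,T)\to\R^m$ be the solution of $z'=F(z)$ from its state $\omega$.

\begin{lemma}[True boxes]
\label{lem:box}
Let $b\in(0,T)$ be rational.
If $R(z,t)$ is arithmetic and $R(\varphi(s),s)$ holds for all $s\in[0,b]$, then $[\alpha](t\le b\to R)\in\Sigma$.
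\end{lemma}

\begin{lemma}[True diamonds]
\label{lem:diamond}
If $\dia{\alpha\dom Q}P$ is true in $\omega$, where $P,Q$ mention only $z$, then it belongs to $\Sigma$.
\end{lemma}

\begin{sketch}{app:complete}
Invariant tubes of arbitrarily small width surround $\varphi$.
By (S4), a state that $\Sigma$ considers reachable lies exactly on $\varphi$, which gives Lemma~\ref{lem:box}.
The arrival time can be chosen as a simple zero of a polynomial along $\varphi$.
It is then described by a formula $A$, and the times up to it by a formula $E$.
Lemma~\ref{lem:box} and \ax{Inv} supply the boxes for the chain
\begin{equation}
\label{eq:chain}
\dia{\alpha}(\neg B\lor t>b)
\xrightarrow{\Kd}\dia{\alpha}A
\xrightarrow{\ax{SAR}}\dia{\alpha\dom E}A
\xrightarrow{\Kd}\dia{\alpha\dom E}P
\xrightarrow{\DR}\dia{\alpha\dom Q}P,
\end{equation}
which starts from \ax{BEx} and gives Lemma~\ref{lem:diamond}.
For Theorem~\ref{thm:complete}, an infinite branch of the proof search is a saturated set whose state refutes the liveness formula.
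\end{sketch}

\section{Liveness in Three or More Dimensions}
\label{sec:hard}

The bound $\Pi^1_1$ is attained by very simple ODEs, with neither domain constraints nor blow up.
The first consists of two harmonic oscillators and a clock:
\[
\alpha_5\ \equiv\ u_1'=-v_1,\quad v_1'=u_1,\quad u_2'=-v_2,\quad v_2'=2u_2,\quad t'=1 .
\]
The second, with the abbreviations $g=u^2+v^2$, $s=g-1$ and $\rho=2s^2+w^2$, is
\[
\alpha_3\ \equiv\ u'=-gv-\tfrac12u(w+\rho s),\quad v'=gu-\tfrac12v(w+\rho s),\quad w'=g(2s-\rho w).
\]

\begin{theorem}[Hardness]
\label{thm:hard}
There are a closed semialgebraic set $P_5$ in the variables of $\alpha_5$, and a compact semialgebraic set $P_3$ in the variables of $\alpha_3$ and two parameters $a,b$, with the following property.
For each of the formulas
\begin{align}
(u_1-1,u_2-1)\in\Rect\land v_1=v_2=t=0&\ \to\ \dia{\alpha_5}P_5, \label{eq:five}\\
(a,b)\in\Rect\land u=w=1\land v=0&\ \to\ \dia{\alpha_3}P_3, \label{eq:three}
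\end{align}
the set of closed rational rectangles $\Rect\subseteq(0,1)^2$ that make it valid is $\Pi^1_1$-complete.
\end{theorem}

Both ODEs rotate with the frequencies $1$ and $\sqrt2$, and both display the elapsed time.
Sampling them once per turn of the first rotation reduces the theorem to a covering problem.
Let $\mathbb{T}\subseteq\mathbb{C}=\R^2$ be the unit circle.

\begin{lemma}[Covering]
\label{lem:cover}
There are a closed semialgebraic set $W\subseteq\R\times\mathbb{T}\times\R^2$ and a computable sequence of closed rational rectangles $\Rect_e\subseteq(0,1)^2$ such that $T_e$ is well-founded iff
\[
\text{for all }(a,b)\in\Rect_e\text{ there is }n\in\N\text{ with }\big(2\pi n,\ e^{2\pi i n\sqrt2},\ a,\ b\big)\in W .
\]
\end{lemma}

\begin{sketch}{app:hard}
Let $\beta=3+2\sqrt2$.
We encode a run of a counter machine as a phase $\theta=\sum_jc_j\beta^{-k_j}$, where $c_j$ is the control state and the rapidly growing integer $k_j$ holds the counters.
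At a time proportional to $c_j\beta^{k_j}$, the angle $n\sqrt2+\theta$ is unusually close to an integer, at distance about $c_{j+1}\beta^{-k_{j+1}}$.
The clock thus shows one configuration while the angle shows the next, and $W$ catches every illegal step.

This describes the infinite runs, which is only an arithmetical condition.
To go further, we use two phases $\theta_1,\theta_2$ and apply sign tests to two integer combinations of them.
The tests force both phases to encode the same run, except that $\theta_2$ may use a larger digit for one distinguished state.
They also catch $\theta_2-\theta_1$ whenever its expansion terminates.
So a point escapes $W$ forever only if the distinguished state recurs infinitely often, and the existence of such a run is $\Sigma^1_1$-complete.
\end{sketch}

Safety is far simpler.

\begin{lemma}[Safety]
\label{lem:safety}
The set of valid safety formulas is $\Pi^0_2$.
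\end{lemma}

\begin{corollary}[Optimality of Theorem~\ref{thm:complete}]
\label{cor:limits}
The following hold for the formulas~\eqref{eq:five}, and also for the formulas~\eqref{eq:three}.
\begin{enumerate}
\item Every sound calculus with finite derivations, whose axioms and rule instances form a $\Sigma^1_1$ set, misses a valid instance.
This includes every sound effective calculus extended by all valid safety formulas as axioms.
\item For every recursive ordinal $\gamma$, some valid instance has no derivation of rank at most $\gamma$, even if all valid safety formulas are added as axioms.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case the derivable formulas form a $\Sigma^1_1$ set, and Lemma~\ref{lem:safety} gives the example.
In the second, let $D_\gamma$ be the set of sequents derivable with rank at most $\gamma$.
It is the finitary closure of the axioms and of the conclusions of \ax{Arch} inferences with premises in $\bigcup_{\gamma'<\gamma}D_{\gamma'}$.
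This recursion is arithmetical, so $D_\gamma$ is hyperarithmetical.
In both cases the derivable instances are valid and form a $\Sigma^1_1$ set.
By Theorem~\ref{thm:hard} they are not all the valid ones.
\end{proof}

\section{Liveness in the Plane}
\label{sec:plane}

The dimension of $\alpha_3$ cannot be lowered, however many parameters are allowed.

\begin{theorem}[Planar liveness]
\label{thm:plane}
The valid liveness formulas with at most two differential equations form a $\Pi^0_2$ set.
One recursive ordinal bounds the ranks of their derivations in Theorem~\ref{thm:complete}.
\end{theorem}

\begin{sketch}{app:plane}
Axiom \ax{SAR} separates the domain constraint as a safety property.
We then show that the states from which the target is reached form an effective $G_\delta$ set.
Open pieces of the target and arcs transverse to the flow give open conditions, and what remains is the problem of reaching a point.
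In the plane, $p$ is reached from $x$ iff the forward orbit of $x$ comes arbitrarily close to $p$ and the backward orbit of $p$ comes arbitrarily close to $x$.
This is a $G_\delta$ condition.
\end{sketch}

\section{Related Work}

\paragraph{Completeness for Differential Equations.}
The axioms of Lemma~\ref{lem:refine} and the idea of refinement chains are due to Tan and Platzer~\cite{TP19}.
Their journal version~\cite{TP21} proves completeness for global existence when the solution is representable by terms.
Platzer and Qian~\cite{PQ25} prove completeness for open targets, compact initial sets and bounded time, and later for robust bounded safety~\cite{PQ26}.
The provable approximation of solutions in Lemma~\ref{lem:box} follows the idea of~\cite{PQ25}.
Abou El Wafa and Platzer~\cite{AP26} prove completeness for robust reachability of hybrid systems in unbounded time.
These calculi are finitary, and Corollary~\ref{cor:limits} shows that none of them extends to closed targets in unbounded time.
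Platzer's relative completeness theorems~\cite{P12} are consistent with this, because their oracles are the entire continuous or discrete fragment of \dL{} and not just its safety formulas.

\paragraph{Infinitary Proofs.}
Saturated sets and search trees are the standard tools of $\omega$-logic, going back to Henkin~\cite{Henkin54}, Orey~\cite{Orey56} and Sch\"utte~\cite{Schutte77}.
The work specific to ODEs is in Lemmas~\ref{lem:box} and~\ref{lem:diamond}.
Recursive ordinals are known to be needed for programs with countable nondeterminism~\cite{AP86} and for hybrid games~\cite{P15}.
Here they arise from a single deterministic linear flow.

\paragraph{Decision Problems.}
Whether all solutions of a linear ODE leave a convex polytope is decidable~\cite{OSW17}.
For discrete linear systems, Karimov, Kelmendi, Ouaknine and Worrell~\cite{KKOW24} show by Hilbert's tenth problem that reaching a target several times from a semialgebraic initial set is undecidable.
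Our reduction uses the $\Sigma^1_1$-hardness of recurring computations~\cite{HPS83,AH94} and the encoding of counters by affine maps, after Minsky~\cite{Minsky67} and Conway~\cite{Conway72}.
Digit expansions adapted to an irrational rotation go back to Ostrowski~\cite{Ostrowski22}, and Hieronymi~\cite{Hieronymi16} applied them to decision problems for quadratic irrationals.
Recognizing orbits by their closures, as in Section~\ref{sec:plane}, is an idea from the theory of transformation groups~\cite{Effros65}.

\section{Conclusion}

With the Archimedean rule, the refinement axioms prove all valid ODE liveness properties.
Arbitrarily large recursive ranks are needed from dimension three on, and for linear ODEs from dimension five on.
We have not determined whether five is least for linear ODEs, or whether the two parameters in~\eqref{eq:three} can be removed.
Our lower bounds use unbounded time, so they leave open the bounded-time problem for closed targets discussed in~\cite{PQ25}.

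\appendix
\section{Proofs}
\label{app:proofs}

\subsection{Completeness}
\label{app:complete}

\begin{proof}[Proof of Lemma~\ref{lem:state}]
For a term $p$, apply (S3) to $\exists v\,(v=p)$ and then (S4).
This gives $(p\le j)\in\Sigma$ for some $j$.
Hence $\omega(v)=\sup\{q\in\Q:(q\le v)\in\Sigma\}$ is a real number.
For rationals $q<\omega(v)<q'$, the formula $q\le v\le q'$ belongs to $\Sigma$.

If $p>0$ is true in $\omega$, it holds on a rational box around $\omega$, so it belongs to $\Sigma$.
Conversely, let $(p>0)\in\Sigma$.
Applying (S3) and (S4) to $\exists v\,(vp=1)$ gives $(p\ge1/j)\in\Sigma$ for some $j\ge1$.
Then $(1/j-p>0)\notin\Sigma$, so $p\ge1/j$ is true in $\omega$ by the first direction.
Every arithmetic formula is equivalent to a Boolean combination of formulas $p>0$, and (S1) and (S2) finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
We first construct tubes around $\varphi$.
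Let $L$ be a Lipschitz constant for $F$ on the points within distance $2$ of $\varphi([0,b])$, and take an integer $N\ge(2L+3)(1+b)$.
Given $\eps\in(0,1]$, choose a rational $\eta>0$ with $\eta^2(1+b)^N\le\eps^2$, and put $r(t)=\eta^2(1+t)^N$.
On $[0,b]$ we have $\eta^2\le r\le\eps^2$ and $r'\ge(2L+3)r$.
Approximating $\varphi$ in the $C^1$ norm gives a vector $g(t)$ of rational polynomials with $|g-\varphi|\le\eta$ and $|g'-F(g)|\le\eta$ on $[0,b]$.
Let
\[
I_\eps(z,t)\ \equiv\ t\ge0\land\big(t\le b\to|z-g(t)|^2\le r(t)\big).
\]
At a point with $t\in[0,b]$ and $|z-g(t)|^2=r(t)$, the derivative of $|z-g(t)|^2$ along $\alpha$ is
\[
2(z-g)\cdot(F(z)-g')\ \le\ 2Lr+2\eta\sqrt r\ \le\ (2L+2)r\ <\ r' .
\]
So $I_\eps$ is an invariant of $\alpha$.
It is true in $\omega$, so Lemma~\ref{lem:state} and \ax{Inv} give $[\alpha]I_\eps\in\Sigma$.
Note that $I_\eps$ and $t\le b$ imply $|z-\varphi(t)|\le2\eps$.

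Now suppose that $[\alpha](t\le b\to R)\notin\Sigma$, so that $\dia{\alpha}(t\le b\land\neg R)\in\Sigma$.
By monotonicity, \ax{B} and (S3), there are variables $w,s$, distinct from $x,y,t$, such that
\[
\dia{\alpha}\big(x=w\land t=s\land s\le b\land\neg R(w,y,s)\big)\in\Sigma .
\]
For every $\eps$, monotonicity with $[\alpha]I_\eps$, followed by \ax{V}, puts
$I_\eps(w,y,s)\land s\le b\land\neg R(w,y,s)$ into $\Sigma$.
All these formulas are true in $\omega$.
Letting $\eps\to0$ gives $\omega(s)\in[0,b]$ and $(\omega(w),\omega(y))=\varphi(\omega(s))$.
So $R$ fails on $\varphi$ at time $\omega(s)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diamond}]
Let $\tau<T$ satisfy $\varphi(\tau)\in P$ and $\varphi([0,\tau])\subseteq Q$.
If $\tau=0$, then $P\land Q\in\Sigma$ and \ax{DX} applies.
So let $\tau>0$.

We may assume that some polynomial $h(z,t)$ vanishes at time $\tau$ along $\varphi$, with positive derivative.
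To see this, write $P$ without quantifiers.
If one of its polynomials has a zero of finite order $k\ge1$ at $\tau$, take its $(k-1)$-th Lie derivative, with a suitable sign.
Otherwise all these polynomials have constant sign near $\tau$.
We then decrease $\tau$ slightly to a positive rational and take $h=t-\tau$.

Choose rationals $0<a<\tau<b<T$ such that $h$ increases strictly along $\varphi$ on $[a,b]$.
Choose $N\in\N$ such that $B\equiv|x|^2\le N$ holds on $\varphi([0,b])$.
Define
\[
A\equiv a\le t\le b\land h=0,\qquad
E\equiv t<a\lor(t\le b\land h\le0),\qquad
D\equiv t<a\lor(t<b\land h<0).
\]
Along $\varphi$ on $[0,b]$, the formula $A$ holds exactly at time $\tau$, and $E$ holds exactly on $[0,\tau]$.
Lemma~\ref{lem:box} therefore gives $[\alpha]C\in\Sigma$ for
\[
C\ \equiv\ t\le b\to\big(B\land(t=a\to h<0)\land(t=b\to h>0)\land(E\to Q)\land(A\to P)\big).
\]

The set $D$ is open.
It is also relatively closed in $\neg A\land C$.
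Indeed, a point of $\neg A\land C$ in the closure of $D$ satisfies $t\le a$, or $a<t\le b$ and $h\le0$.
If $t<a$, it is in $D$.
If $t=a$, then $C$ gives $h<0$.
In the remaining case $\neg A$ gives $h<0$, and then $C$ gives $t<b$.
Solution segments are connected, so $D\to[\alpha\dom\neg A\land C]D$ is valid.
Since $D$ is true in $\omega$, the principles \ax{Inv} and \ax{dC} and monotonicity give
\begin{equation}
\label{eq:before}
[\alpha\dom\neg A](C\land D)\in\Sigma .
\end{equation}

We now follow the chain~\eqref{eq:chain}.
Its first formula is an instance of \ax{BEx}, and each link needs one box in $\Sigma$:
\begin{enumerate}
\item $[\alpha\dom\neg A](B\land t\le b)$ follows from~\eqref{eq:before}, because $C\land D$ implies $B\land t<b$.
\item $[\alpha\dom\neg(A\land E)]E$ follows from~\eqref{eq:before}, because $A$ implies $E$ and $D$ implies $E$.
\item $[\alpha\dom E\land\neg P]\neg A$ follows from $[\alpha]C$, because $C\land A$ implies $P$.
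\item $[\alpha\dom E]Q$ follows from $[\alpha]C$, because $C\land E$ implies $Q$.
\end{enumerate}
Hence $\dia{\alpha\dom Q}P\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
All rules are sound, so derivable formulas are valid.
For the converse, by \ax{dGt} it suffices to derive $\Theta_0\vdash\mathit{false}$ for
$\Theta_0=\{\Gamma,\ t=0,\ \neg\dia{\alpha\dom Q}P\}$.

Fix effective enumerations $\psi_0,\psi_1,\dots$ of the formulas and $v_0,v_1,\dots$ of the variables.
We build a tree of finite sets with root $\Theta_0$.
A node $\Theta$ at depth $i$ is a leaf if, for some $\Theta'\subseteq\Theta$, the sequent $\Theta'\vdash\mathit{false}$ has a finitary derivation with code at most $i$.
Otherwise its children are
\[
\Theta\cup\{\neg\psi_i,\ v_i\le j\}\qquad\text{and}\qquad\Theta\cup\{\psi_i,\ \psi_i^*,\ v_i\le j\}\qquad(j\in\N).
\]
Here $\psi_i^*$ is $\psi[w/v]$, with $w$ fresh for $\Theta$ and $\psi_i$, if $\psi_i$ is a formula $\exists v\,\psi$ as in (S3).
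Otherwise $\psi_i^*$ is $\psi_i$.
The tree is recursive, uniformly in the liveness formula.

At an inner node, $\Theta\vdash\mathit{false}$ follows from the sequents of its children.
One cuts on $\psi_i$, introduces the witness if there is one, and applies \ax{Arch} in each of the two branches.
A well-founded tree thus yields a derivation whose rank is at most its height, which is a recursive ordinal.

If the tree has an infinite branch, the union $\Sigma$ of its nodes is saturated.
Conditions (S2)--(S4) hold by construction, and a violation of (S1) would make some node on the branch a leaf.
The state $\omega$ of $\Sigma$ satisfies $\Gamma$.
Since $\neg\dia{\alpha\dom Q}P\in\Sigma$, Lemma~\ref{lem:diamond} shows that $\dia{\alpha\dom Q}P$ is false in $\omega$.
The clock does not affect the solution in $z$, so the liveness formula is not valid.
\end{proof}

\subsection{Hardness}
\label{app:hard}

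Let $\OO=\Z[\sqrt2]$, and write $\bar\xi=m-n\sqrt2$ for the conjugate of $\xi=m+n\sqrt2$.
The ring $\OO$ consists of the algebraic integers of $\Q(\sqrt2)$, and its positive units are the integer powers of $1+\sqrt2$.
The pairs $(\xi,\bar\xi)$ form a lattice in $\R^2$.
The unit $\beta=(1+\sqrt2)^2$ satisfies $\bar\beta=\beta^{-1}$.

\paragraph{Sparse Expansions.}
A series $\theta=\sum_{j\ge0}d_j\beta^{-k_j}$ is \emph{$(H,G)$-sparse} if its digits $d_j$ lie in $\{1,\dots,H\}$ and its integer positions satisfy $k_{j+1}-k_j\ge G$.
Its \emph{truncations} are the numbers $\xi_j=\sum_{i\le j}d_i\beta^{k_i}$.
Note that $\theta-\bar\xi_j=\sum_{i>j}d_i\beta^{-k_i}>0$.

\begin{lemma}
\label{lem:sparse}
Let $H\ge1$, and let $\Lambda\subseteq\R\setminus\OO$ be finite.
There are $G\ge1$ and a rational $\delta\in(0,1]$ such that every $(H,G)$-sparse $\theta$ and every positive $\xi\in\OO$ satisfy:
\begin{enumerate}
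\item $|\xi(\theta-\bar\xi)-\lambda|>\delta$ for all $\lambda\in\Lambda$;
\item $|\xi(\theta-\bar\xi)|>\delta$, unless $\xi$ is a truncation of $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise there is a sequence of pairs $(\theta,\xi)$ with $G\to\infty$ along which $\xi(\theta-\bar\xi)$ converges to some $\lambda\in\Lambda\cup\{0\}$.
If $\lambda=0$, no $\xi$ in the sequence is a truncation of its $\theta$.
For each pair take $m\in\Z$ with $\beta^m\le\xi<\beta^{m+1}$, and put
\[
p=\sum_{k_j\le m}d_j\beta^{k_j-m},\qquad q=\sum_{k_j>m}d_j\beta^{m-k_j},\qquad \eta=\beta^{-m}\xi-p\in\OO .
\]
Then $0\le p,q\le2H$ and
\[
1\le p+\eta<\beta,\qquad \xi(\theta-\bar\xi)=(p+\eta)(q-\bar\eta).
\]
So $\eta$ and $\bar\eta$ are bounded, and we may assume that $\eta$ is constant along the sequence.

Each of the sums $p,q$ is empty or differs from its largest term by $O(H\beta^{-G})$.
That term has the form $d\beta^{-i}$ with $1\le d\le H$ and $i\ge0$.
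Passing to a subsequence, each sum either tends to $0$ or has a constant largest term with constant $(d,i)$.
In particular $p$ and $q$ have limits $p_\infty,q_\infty\in\OO$.
Hence $\lambda=(p_\infty+\eta)(q_\infty-\bar\eta)\in\OO$, which forces $\lambda=0$.

Since $p_\infty+\eta\ge1$, we get $\bar\eta=q_\infty$.
If $q_\infty=0$, then $\eta=0$ and $\xi=\beta^mp$ is a truncation.
Otherwise $q_\infty=d\beta^{-i}$, where $m+i$ is the first position after $m$ and $d$ is its digit.
Then $\eta=d\beta^i$, and $\xi=\beta^mp+d\beta^{m+i}$ is again a truncation.
Both cases are contradictory.
\end{proof}

\paragraph{The Machine.}
Consider nondeterministic counter machines whose instructions increment a counter, decrement a positive counter, or check that a counter is zero.
They compute all recursive functions~\cite{Minsky67}.
So there is one such machine that behaves as follows when started in a state $c_*$, with $e$ in the first counter and $0$ in the others.
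It stores a finite sequence, initially empty.
In each round it leaves $c_*$, guesses a number in an incrementing loop, and appends it to the sequence.
It returns to $c_*$ if the new sequence is in $T_e$, and blocks otherwise.
Some run visits $c_*$ infinitely often iff $T_e$ is not well-founded.

We convert it into a machine with configurations $(c,k)$, where $k\in\N$.
A \emph{transition} $(c,d,\mu,\nu)$, with $\mu,\nu\in\Q$, leads from $(c,k)$ to $(d,\mu k+\nu)$ provided that $\mu k+\nu$ is an integer.
Assign distinct odd primes $p_i$ to the counters, and take a prime $J>2\max_ip_i$.
Counter values $n_i$ are represented by any number $k=J^h\prod_ip_i^{n_i}$.
The instructions for a counter with prime $p$ are translated as follows, using a new exponent $l\ge1$ or $l'\ge1$ for every transition.
\begin{itemize}
\item An increment becomes $k\mapsto J^lpk$, and a decrement becomes $k\mapsto J^lk/p$.
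\item A zero check becomes, for each $r\in\{1,\dots,p-1\}$, the transition $k\mapsto J^l(k+r)/p$ into a new intermediate state, followed by $k\mapsto J^{l'}(pk-J^lr)$.
The first is enabled for some $r$ iff $p\nmid k$, and the two together multiply $k$ by $J^{l+l'}$.
\end{itemize}
The slopes $\mu$ are pairwise distinct and exceed $2$.
All $\mu,\nu$ have a common odd denominator $D$.

Next add a \emph{twin} $c^*$ of $c_*$, and copy the transitions into and out of $c_*$ in all ways.
A slope now determines its transition up to exchanging twins.
Finally, name the states by distinct primes with $c_*<c^*$, and let $M$ be the largest of them.
Call an infinite run \emph{recurrent} if it visits $\{c_*,c^*\}$ infinitely often.
For every $h$, there is a recurrent run from $(c_*,J^hp_1^e)$ iff $T_e$ is not well-founded.

The following finite set will expose attempts to take a transition that is not enabled:
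\[
\Lambda=\Big\{d\,(c/c')^\mu\beta^\sigma-1\ :\ (c,d,\mu,\nu)\text{ a transition},\ c'\text{ a state},\ \sigma\in[0,1)\cap\tfrac1D\Z,\ (c',\sigma)\ne(c,0)\Big\}.
\]
We claim that $\Lambda\cap\OO=\emptyset$.
Let $\gamma=d(c/c')^\mu\beta^\sigma$.
If $c'\ne c$, then $\gamma^D$ is a unit times the rational number $d^D(c/c')^{\mu D}$.
The exponent of the prime $c'$ in that number is at most $D-\mu D<0$, so $\gamma$ is not an algebraic integer.
If $c'=c$ and $\gamma\in\OO$, then $\beta^\sigma$ lies in $\Q(\sqrt2)$ and is a positive unit.
Thus $2\sigma\in\Z$, and $\sigma=0$ because $D$ is odd.
That case was excluded, which proves the claim.

Fix $G$ and $\delta$ from Lemma~\ref{lem:sparse} for this $\Lambda$ and $H=M^2$.

\paragraph{Reading the Rotation.}
From here on, constants in $O(\cdot)$ depend only on the objects fixed so far.
We fix a rational $\eps>0$ small enough for the finitely many estimates below.
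Let $K_0$ be the least integer with $\beta^{K_0}\ge\eps^{-2}$.
For small $\eps$ we have $K_0\ge G$, and $\mu k+\nu\ge2k$ for all transitions and all $k\ge K_0$.
So every run $(c_j,k_j)_j$ with $k_0\ge K_0$ satisfies
\begin{equation}
\label{eq:headtail}
\sum_{i\le j}c_i\beta^{k_i}=c_j\beta^{k_j}\big(1+O(\eps^2)\big),\qquad
\sum_{i>j}c_i\beta^{-k_i}=c_{j+1}\beta^{-k_{j+1}}\big(1+O(\eps^2)\big).
\end{equation}

Choose a rational $\kappa$ with $|\kappa\pi-1|\le\eps^2$.
The \emph{reading} of a phase $\theta$ at $(t,\zeta)\in\R\times\mathbb{T}$ is the pair
\[
\tX=\kappa\sqrt2\,t,\qquad \tZ=\tfrac\kappa2\operatorname{Im}\big(e^{2\pi i\theta}\zeta\big).
\]
It is \emph{active} if $t\ge\eps^{-2}$ and $\operatorname{Re}(e^{2\pi i\theta}\zeta)\ge0$.
The \emph{$n$-th reading} is the one at $(2\pi n,e^{2\pi in\sqrt2})$.
It \emph{belongs to} the unique $\xi=m+n\sqrt2\in\OO$ for which $Z=\theta-\bar\xi$ lies in $(-\frac12,\frac12]$.
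For $|\theta|\le1$ we then have
\[
e^{2\pi i\theta}\zeta=e^{2\pi iZ},\qquad \xi=2\sqrt2\,n+\bar\xi=\tfrac{\sqrt2}{\pi}t+O(1).
\]
Put $C_1=1+\max_{\lambda\in\Lambda}|\lambda|$.
The estimate
\begin{equation}
\label{eq:read}
\tX=\xi\big(1+O(\eps^2)\big),\qquad \tZ=Z\big(1+O(\eps^2)\big)
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item[(a)] The $n$-th reading is active, belongs to $\xi$, and has $|\tX\tZ|\le C_1$.
Here $\sin2\pi Z=O(\eps^2)$ and $\cos2\pi Z\ge0$, so $Z=O(\eps^2)$, and~\eqref{eq:read} follows.
\item[(b)] An element $\xi\in\OO$ is given with $\xi\ge\eps^{-2}$ and $|\xi(\theta-\bar\xi)|\le C_1$.
Here $n=(\xi-\bar\xi)/(2\sqrt2)$ is a natural number with $2\pi n\ge\eps^{-2}$, and $\theta-\bar\xi=O(\eps^2)$.
So the $n$-th reading is active, belongs to $\xi$, and satisfies~\eqref{eq:read}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
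For $(a,b)\in\R^2$ define four phases
\[
\theta_1=\tfrac1\pi\arctan a,\qquad \theta_2=\tfrac1\pi\arctan b,\qquad \theta_3=\theta_2-\theta_1,\qquad \theta_4=M\theta_1-\theta_2 .
\]
Since $e^{2\pi i\theta_1}=(1+ia)/(1-ia)$, and likewise for $\theta_2$, all four numbers $e^{2\pi i\theta_r}$ are continuous rational functions of $(a,b)$.
Consider three kinds of \emph{violation} by an active reading:
\begin{enumerate}
\item[(V1)] $|\tX\tZ-\lambda|\le\delta/2$ for some $\lambda\in\Lambda$;
\item[(V2)] $|\tX\tZ|\le\delta/2$, and $\big|\tZ\tX^\mu\beta^\nu/(dc^\mu)-1\big|\ge\eps$ for every transition $(c,d,\mu,\nu)$;
\item[(V3)] $|\tX\tZ|\le\delta/2$ and $\tZ\le0$.
\end{enumerate}
Let $W$ be the set of $(t,\zeta,a,b)$ at which $\theta_1$ or $\theta_2$ commits (V1) or (V2), or $\theta_3$ or $\theta_4$ commits (V3).
The exponents are rational and the constants are real algebraic, so $W$ is semialgebraic.
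It is closed, and it does not depend on $e$.

Fix $h$ with $J^h\ge K_0$, and put $k_0=J^hp_1^e$.
Compute a rational rectangle $\Rect_e$ that contains all $(a,b)$ with
\begin{equation}
\label{eq:rect}
|\theta_1\beta^{k_0}/c_*-1|\le\eps,\qquad |\theta_2\beta^{k_0}/c^*-1|\le\eps,
\end{equation}
and whose points all satisfy~\eqref{eq:rect} with $2\eps$ in place of $\eps$.
For small $\eps$ it lies in $(0,1)^2$, and all four phases have absolute value at most $1$ on it.
Call $(a,b)\in\Rect_e$ a \emph{survivor} if $(2\pi n,e^{2\pi in\sqrt2},a,b)\notin W$ for all $n\in\N$.
We show that a survivor exists iff there is a recurrent run from $(c_*,k_0)$.

\medskip\noindent\emph{A recurrent run gives a survivor.}
Let $(c_j,k_j)_j$ be a recurrent run from $(c_*,k_0)$, which we may assume never uses $c^*$.
Replacing every $c_*$ by $c^*$ gives a second run $(\hat c_j,k_j)_j$.
Choose $(a,b)$ so that $\theta_1=\sum_jc_j\beta^{-k_j}$ and $\theta_2=\sum_j\hat c_j\beta^{-k_j}$.
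Then~\eqref{eq:rect} holds by~\eqref{eq:headtail}.
All four phases are $(M^2,G)$-sparse.
For $\theta_3$ this uses recurrence: it has the digit $c^*-c_*$ at infinitely many positions.
For $\theta_4$ the digits are $Mc_j-\hat c_j\in[M,M^2]$.

Suppose that the $n$-th reading of one of the phases commits a violation, and let it belong to $\xi$.
Situation (a) applies, so $\xi>0$ and $\xi Z=\tX\tZ+O(\eps^2)$.
Lemma~\ref{lem:sparse} excludes (V1), and for (V2) or (V3) it shows that $\xi$ is a truncation.
Then $Z>0$, which excludes (V3).
For $\theta_1$ or $\theta_2$, let $\xi$ be the $j$-th truncation, and let $(c,d,\mu,\nu)$ be the transition that the corresponding run takes from step $j$.
Since $k_{j+1}=\mu k_j+\nu$, the estimates~\eqref{eq:headtail} and~\eqref{eq:read} give
$\tZ\tX^\mu\beta^\nu=dc^\mu(1+O(\eps^2))$.
This excludes (V2).
So $(a,b)$ is a survivor.

\medskip\noindent\emph{A survivor encodes two runs.}
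Let $(a,b)$ be a survivor.
Let $(\theta,c_0)$ be $(\theta_1,c_*)$ or $(\theta_2,c^*)$.
We construct a run $(c_j,k_j)_j$ such that $\xi_j=\sum_{i\le j}c_i\beta^{k_i}$ and $Z_j=\theta-\bar\xi_j$ satisfy
\begin{equation}
\label{eq:ind}
|Z_j|\le2\eps\,c_j\beta^{-k_j}.
\end{equation}
For $j=0$ this is the choice of $\Rect_e$.

Given the run up to step $j$, we have $\xi_j\ge\eps^{-2}$ and $\xi_jZ_j=O(\eps)$.
By (b), the reading that belongs to $\xi_j$ is active and has $|\tX\tZ|\le\delta/2$.
It does not commit (V2), so some transition $(c,d,\mu,\nu)$ has $|\tZ\tX^\mu\beta^\nu/(dc^\mu)-1|<\eps$.
Put
\[
m=\lceil\mu k_j+\nu\rceil\ge2k_j,\qquad \sigma=m-\mu k_j-\nu,\qquad \gamma=d\,(c/c_j)^\mu\beta^\sigma .
\]
By~\eqref{eq:headtail} and~\eqref{eq:read}, $Z_j$ equals $\gamma\beta^{-m}$ up to a relative error of at most $\eps+O(\eps^2)$.
Thus
\begin{equation}
\label{eq:next}
|Z_j-\gamma\beta^{-m}|\le2\eps\,\gamma\beta^{-m}.
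\end{equation}
Suppose that $(c_j,\sigma)\ne(c,0)$, so that $\gamma-1\in\Lambda$.
The element $\xi=\xi_j+\beta^m$ satisfies
\[
\xi(\theta-\bar\xi)=\beta^m\big(1+O(\eps^2)\big)\big(Z_j-\beta^{-m}\big)=\gamma-1+O(\eps).
\]
By (b), its reading commits (V1), which is impossible for a survivor.
Hence $c=c_j$ and $\sigma=0$.
The transition is therefore enabled, and it leads to $(c_{j+1},k_{j+1})=(d,m)$.
Since $\gamma=d$, the inequality~\eqref{eq:next} is~\eqref{eq:ind} for $j+1$.

As $Z_j\to0$, we get $\theta=\sum_jc_j\beta^{-k_j}$.
We mark the data of the runs for $\theta_1$ and $\theta_2$ by superscripts $1$ and $2$.

\medskip\noindent\emph{The runs are synchronized and recurrent.}
We prove by induction that, for all $j$,
\begin{equation}
\label{eq:sync}
k^1_j=k^2_j,\qquad\text{and}\qquad c^1_j=c^2_j\ \text{ or }\ (c^1_j,c^2_j)=(c_*,c^*).
\end{equation}
This holds for $j=0$, with the second alternative.
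Assume it up to $j$, and write $k_j$ for the common position.
Consider the element $\xi^2_j-\xi^1_j$ for the phase $\theta_3$, and the element $M\xi^1_j-\xi^2_j$ for the phase $\theta_4$.
Both have nonnegative digits and a positive digit at $k_0$.
So both are at least $\beta^{k_0}\ge\eps^{-2}$, and both are $O(\beta^{k_j})$.
The corresponding values of $Z$ are $Z^2_j-Z^1_j$ and $MZ^1_j-Z^2_j$, and these are $O(\beta^{-2k_j})$.
By (b), both readings are active and have $|\tX\tZ|=O(\eps^2)\le\delta/2$.
Neither commits (V3), so
\begin{equation}
\label{eq:strict}
Z^1_j<Z^2_j<MZ^1_j .
\end{equation}
With~\eqref{eq:headtail} this gives $|k^1_{j+1}-k^2_{j+1}|=O(1)$.
Transitions with different slopes would produce a difference of at least $c'k_j-O(1)$, for a constant $c'>0$.
That is impossible for small $\eps$, because $k_j\ge K_0$.
So both runs take the same transition, up to twins, and $k^1_{j+1}=k^2_{j+1}$.
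Finally,~\eqref{eq:headtail} and $Z^1_j<Z^2_j$ exclude $(c^1_{j+1},c^2_{j+1})=(c^*,c_*)$.
This completes the induction, and~\eqref{eq:strict} holds for all $j$.

If the first run were not recurrent, then by~\eqref{eq:sync} the two runs would agree from some step on.
Then $Z^1_j=Z^2_j$ for all large $j$, contradicting~\eqref{eq:strict}.
So the first run is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in $\Pi^1_1$ follows from Theorem~\ref{thm:complete}.
For hardness we reduce from Lemma~\ref{lem:cover}.

For $\alpha_5$, put $\chi=u_2+iv_2/\sqrt2$, so that $\chi'=i\sqrt2\,\chi$.
The solution from $u_1=1+a$, $u_2=1+b$, $v_1=v_2=t=0$ has $u_1+iv_1=(1+a)e^{it}$ and $\chi=(1+b)e^{i\sqrt2t}$.
Take
\[
P_5\ \equiv\ v_1=0\land u_1\ge1\land|\chi|\ge1\land\big(t,\ \chi/|\chi|,\ u_1-1,\ |\chi|-1\big)\in W .
\]
This set is closed.
For $a,b>0$, the solution reaches it iff $(2\pi n,e^{2\pi in\sqrt2},a,b)\in W$ for some $n\in\N$.

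For $\alpha_3$, a direct calculation gives $s'=-g(w+\rho s)$ and $\rho'=-2g\rho^2$.
Starting from $u=w=1$, $v=0$, we therefore have $0<\rho\le1$ and $|g-1|\le1/\sqrt2$ throughout.
The solution is bounded and exists for all time, and the new time $\tau=\int g\,dt$ ranges over $[0,\infty)$.
With respect to $\tau$, the polar angle of $(u,v)$ has derivative $1$, and $\chi=w-i\sqrt2\,s$ satisfies
\[
\frac{d\chi}{d\tau}=(i\sqrt2-\rho)\chi,\qquad \frac{d\rho}{d\tau}=-2\rho^2,\qquad |\chi|^2=\rho .
\]
Hence $\tau=(1/\rho-1)/2$ and $\chi/\sqrt\rho=e^{i\sqrt2\tau}$.
Let $P_3$ be the closure of the bounded semialgebraic set
\[
v=0\land u>0\land0<\rho\le1\land(a,b)\in[0,1]^2\land\big((1/\rho-1)/2,\ \chi/\sqrt\rho,\ a,\ b\big)\in W .
\]
Since $W$ is closed and $g$ is bounded away from $0$ on this set, the closure adds only points with $\rho=0$.
The solution never visits these.
So it reaches $P_3$ iff $(2\pi n,e^{2\pi in\sqrt2},a,b)\in W$ for some $n\in\N$.
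\end{proof}

\subsection{Safety and Planar Liveness}
\label{app:plane}

\begin{lemma}
\label{lem:arc}
If an analytic arc $\varphi([0,\tau])$ lies in a semialgebraic set $Q$, then it lies in a compact semialgebraic subset of $Q$.
In particular, this holds for a single point of $Q$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_r$ be the polynomials of a quantifier-free description of $Q$.
By compactness it suffices to treat a small one-sided neighborhood of a time $s_0$ in $[0,\tau]$.
Away from $s_0$, each $p_i(\varphi(s))$ has a constant sign $\sigma_i\in\{-1,0,1\}$ on this neighborhood.
Let $I=\{i:p_i(\varphi(s_0))=0\}$ and $q=\sum_{i\in I}p_i^2$.
For $j\ge1$, consider the compact set defined by
\[
|z|^2\le j,\qquad p_i=0\ \ (\sigma_i=0),\qquad \sigma_ip_i\ge1/j\ \ (i\notin I),\qquad \sigma_ip_i\ge q^j\ \ (i\in I,\ \sigma_i\ne0).
\]
Its points with $q=0$ have the sign pattern of $\varphi(s_0)$, and its other points have the pattern $\sigma$.
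So it lies in $Q$.
Along the arc, $q=O(|s-s_0|^2)$, while each $p_i$ with $\sigma_i\ne0$ vanishes to at most finite order.
For large $j$ the set therefore contains the arc on a one-sided neighborhood of $s_0$.
For a single point, use a constant arc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safety}]
By Lemma~\ref{lem:arc}, $\Gamma\to[\ode\dom Q]P$ is invalid iff there are $N\in\N$ and nonempty compact semialgebraic sets $\Gamma_0\subseteq\Gamma$, $Q_0\subseteq Q$, $P_0\subseteq\neg P$ with the following property:
some solution from $\Gamma_0$ stays in $Q_0$ up to a time $\tau\le N$, at which it is in $P_0$.
The conditions on the sets are decidable.

To test the property, multiply $F$ by a computable smooth cutoff that equals $1$ on $Q_0$.
The resulting field has a computable global flow $\Psi$~\cite{GZB09}.
The property holds iff the computable real number
\[
\min_{z\in\Gamma_0,\ 0\le\tau\le N}\Big(\max_{0\le s\le\tau}\operatorname{dist}(\Psi(s,z),Q_0)+\operatorname{dist}(\Psi(\tau,z),P_0)\Big)
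\]
is zero, which is a $\Pi^0_1$ condition.
So invalidity is $\Sigma^0_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The equivalence
\[
\dia{\ode\dom Q}P\ \leftrightarrow\ [\ode\dom\neg(P\land Q)]Q\ \land\ \dia{\ode}(P\land Q)
\]
is valid.
From right to left it follows from \ax{SAR}.
From left to right, a solution segment that avoids $P\land Q$ ends before the arrival time, and so lies in $Q$.
By Lemma~\ref{lem:safety} we may therefore assume $Q\equiv\mathit{true}$.
Adding a dummy equation if necessary, let $x=(x_1,x_2)$.

A set is \emph{effectively open} if it is a recursively enumerable union of open rational boxes.
It is \emph{effectively $G_\delta$} if it is the intersection of a computable sequence of such sets.
All constructions below are uniform in the liveness formula.
Effective $G_\delta$ sets are closed under finite unions and computable intersections.
By Lemma~\ref{lem:arc}, a semialgebraic set is the union of its compact semialgebraic subsets, which can be enumerated.
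Taking complements shows that semialgebraic sets are effectively $G_\delta$.

It suffices to show that the set $L(P)$ of states satisfying $\dia{\ode}P$ is an effective $G_\delta$ set $\bigcap_iU_i$.
Validity then says that every compact semialgebraic $\Gamma_0\subseteq\Gamma$ lies in every $U_i$.
Each such inclusion is semidecidable, so validity is $\Pi^0_2$.

We use two observations.
First, the flow of a polynomial ODE is computable on its effectively open domain~\cite{GZB09}.
So it is an effectively open condition that a solution exists and lies in a given effectively open set during a given compact rational time interval.
Second, for a semialgebraic parameter set $C$, the flow preserves $C\times\R^2$.
Relatively open semialgebraic subsets of $C\times\R^2$ are traces of open semialgebraic sets, and hence of effectively open sets.

By cylindrical decomposition~\cite{BCR98}, with the parameters ordered first, $P$ is a computable finite union of sets $S$ of three kinds, each over a semialgebraic parameter set $C$.
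We show that each $L(S)$ is effectively $G_\delta$.

\medskip\noindent\emph{Open pieces.}
If $S$ is relatively open in $C\times\R^2$, it is reached iff it is reached at a rational time.
So $L(S)$ is effectively open relative to $C\times\R^2$.

\medskip\noindent\emph{Points.}
Let $S$ be the graph of a continuous semialgebraic map $p:C\to\R^2$.
Fix $y\in C$, and write $O^+$ and $O^-$ for forward and backward orbits.
We claim that
\begin{equation}
\label{eq:orbit}
p(y)\in O^+(x)\quad\text{iff}\quad p(y)\in\overline{O^+(x)}\ \text{ and }\ x\in\overline{O^-(p(y))}.
\end{equation}
One direction is immediate.
For the other, suppose that the right side holds but $p(y)\notin O^+(x)$.
Then $p(y)$ lies in the $\omega$-limit set $\Omega$ of $x$.
This set is closed and invariant, so it contains $x$, and with it $O^+(x)$.
In the plane, an $\omega$-limit set meets a transversal arc in at most one point~\cite[Section~7.3]{Teschl12}.
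If $x$ is not an equilibrium, its orbit returns to a transversal through $x$, and it can only return at $x$.
So $x$ is an equilibrium or periodic.
Then $O^+(x)$ is closed and contains $p(y)$, a contradiction.

The right side of~\eqref{eq:orbit} says that for every $i\ge1$ there are rational times at which the two orbits come within distance less than $1/i$ of $p(y)$ and of $x$, respectively.
For each $i$ this is effectively open relative to $C\times\R^2$.
So $L(S)$ is effectively $G_\delta$.

\medskip\noindent\emph{Arcs.}
In the remaining case, after exchanging $x_1$ and $x_2$ if necessary, $S$ is the graph $x_2=g(y,x_1)$ of a continuous semialgebraic function on a strip $\{y\in C,\ l(y)<x_1<r(y)\}$.
The bounds $l<r$ are continuous or infinite.
Subdividing the strip produces only further arcs and points.
So we may assume that $g$ is $C^1$ in $x_1$, that $f$ vanishes everywhere or nowhere on $S$, and that $f_2-f_1\,\partial g/\partial x_1$ has constant sign on $S$.

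If this sign is nonzero, solutions cross $S$ transversally.
A solution from outside $S$ then meets $S$ iff it stays over the strip during some rational time interval at whose ends $x_2-g$ has opposite signs.
So $L(S)$ is the union of $S$ and a relatively effectively open set.

If $f$ vanishes on $S$, then $L(S)=S$ by uniqueness of solutions.

Otherwise $f$ is tangent to the fibers of $S$, and $f_1\ne0$ on $S$.
Each fiber is then an open segment of a single orbit.
A solution from outside can enter it only through one end, and it then traverses the whole fiber.
So $L(S)=S\cup L(S_0)$, where $S_0\subseteq S$ is the graph of any continuous semialgebraic choice of one point in each fiber.
The case of points applies to $S_0$.

\medskip
This proves the $\Pi^0_2$ bound.
The trees that Theorem~\ref{thm:complete} assigns to valid planar formulas thus form an arithmetical set of recursive well-founded trees.
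Spector's boundedness theorem bounds their heights, and hence the ranks, by one recursive ordinal.
\end{proof}

\end{document}
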